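# A short proof that the Möbius function of $\mathbb F_q[t]$ is strongly orthogonal to polynomial phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milićević and Ranđelović proved a power-saving bound for the correlation of the Möbius function of $\mathbb F_p[t]$ with polynomial phases of degree $k<p$. We give a short proof. Like theirs, it starts from the known linear case. The rest uses Vaughan's identity, Cauchy–Schwarz, the Chinese remainder theorem and two explicit identities, with no structure theory for multilinear forms or varieties. We obtain the exponent $2^{-6k^3}$, uniformly over all finite fields of characteristic greater than $k$.

## 1. Introduction

Let $\mathbb F_q$ have characteristic $p$, and let $\chi$ be a nontrivial additive character of $\mathbb F_q$. Let $G_n$ be the space of polynomials in $\mathbb F_q[t]$ of degree less than $n$, with $G_n=\{0\}$ for $n\le 0$. Let $A_j$ be the set of monic polynomials of degree $j$. The Möbius function is extended from monic polynomials by $\mu(cf)=\mu(f)$ for $c\in\mathbb F_q^\times$ and $\mu(0)=0$. For a polynomial $Q$ in the $n$ coefficients of $f\in G_n$, put
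$$S(Q)=\mathbb E_{f\in G_n}\,\mu(f)\chi(Q(f)),$$
where $\mathbb E$ denotes the uniform average.

**Theorem 1.** *Let $k\ge1$ and $\varepsilon_k=2^{-6k^3}$. There is a constant $D_k$, depending only on $k$, such that*
$$|S(Q)|\le D_k\,q^{-\varepsilon_k n}$$
*whenever $p>k$, $n\ge 1$ and $Q$ is a polynomial of degree $k$ on $G_n$.*

### Previous results

The linear case is due to Bienvenu and Lê [BL] and, independently, Porritt [P]. For $k=2$, Bienvenu and Lê obtained the bound $O_q(q^{-n^c})$. Meilin [M] treated higher degrees, with a bound of similar shape.

The power saving for all $k$, with an unspecified $\varepsilon_k>0$, is the main theorem of Milićević and Ranđelović [MR]. Theirs is the only earlier proof known to me. They induct on $k$ and study the bias of the $k$-linear form $L$ attached to $Q$. After Vaughan's identity, their argument has two parts.

1. *A large type II sum forces $L$ to be biased* [MR, §§4–5]. This uses Milićević's theorem that dense multilinear varieties contain varieties of low codimension (quoted as [MR, Theorem 8]). It also uses dependent random choice, directional convolutions, the Chevalley–Warning theorem and an induction over blocks of coefficients.
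2. *If $L$ is biased, the degree of $Q$ can be lowered* [MR, §6]. This uses an $L^2$ approximation theorem, proved by random sampling and external approximation of varieties.

Two later papers bear on these tools. Milo and Moshkovitz [MM] reproved the inverse theorem for polynomial phases from [MR], using Milićević's theorem. Chen and Ye [CY] proved that partition rank and analytic rank are linearly equivalent over every finite field. We use none of these structural results.

### What is new

We keep the outer framework of [BL] and [MR] and replace both parts above.

- Part 1 becomes Lemmas 4 and 5. The first splits $G_n$ by the Chinese remainder theorem. The second cancels the sum over permutations in the type II form by an explicit identity.
- Part 2 becomes the one-line identity (4).

The explicit exponent is also new. The induction in [MR], as written, makes $1/\varepsilon_k$ at least exponential in $1/\varepsilon_{k-1}$.

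### The linear case

Apart from textbook facts, we quote only the linear case, which is also the base case in [MR]. For every linear form $\ell$, [BL, Theorem 1] and [P, Theorem 1] state respectively that
$$\Big|\sum_{f\in G_n}\mu(f)\chi(\ell(f))\Big|\ll_{\epsilon,q}q^{(3/4+\epsilon)n}\qquad(\epsilon>0),$$
$$\Big|\sum_{f\in A_j}\mu(f)\chi(\ell(f))\Big|\le 4q^{(3j+1)/4}\Big(\frac{3\sqrt3}{2}\Big)^{j}\qquad(j\ge3).$$
Together they give, with an absolute implied constant,
$$|S(Q)|\ll q^{1-n/8}\qquad(\deg Q\le1).\tag{1}$$
For $q<3^8$, use the first bound with $\epsilon=1/8$. For $q\ge3^8$, the second bound is at most $4q^{7j/8+1/4}$, and this estimate is trivial for $j\le2$. Summing over $j<n$ and over the $q-1$ leading coefficients gives (1).

## 2. Bias and lowering the degree

For a multilinear form $T:V_1\times\dots\times V_s\to\mathbb F_q$, put
$$\operatorname{bias}T=\mathbb E_{x_1,\dots,x_s}\,\chi(T(x_1,\dots,x_s)).$$
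Averaging first over any one variable $x_i$ gives
$$\operatorname{bias}T=\Pr_{(x_j)_{j\ne i}}\big[\,T\text{ vanishes identically as a function of }x_i\,\big].\tag{2}$$
So the bias lies in $[0,1]$ and is unchanged when $T$ is multiplied by a nonzero scalar. The following facts are standard; (b) is due to Lovett [L].

**Lemma 2.**

(a) *Composing $T$ with linear maps $W_i\to V_i$ does not decrease its bias.*

(b) *For multilinear forms $T_j$ on the same spaces and scalars $c_j$, we have $\operatorname{bias}(\sum_j c_jT_j)\ge\prod_j\operatorname{bias}T_j$.*

(c) *If $s\ge2$, the restriction of $T$ to subspaces $U_i\le V_i$ of total codimension $c$ has bias at most $q^c\operatorname{bias}T$.*

*Proof.* (a) Treat one variable at a time and use (2) for that variable.

(b) It suffices to treat a sum $T+T'$. The form $T(x_1,\dots,x_s)+T'(y_1,\dots,y_s)$ is multilinear in the pairs $(x_i,y_i)$ and has bias $\operatorname{bias}T\cdot\operatorname{bias}T'$. Restrict to $x_i=y_i$ and apply (a).

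(c) The bias is an average over $x_i\in V_i$ of biases in the other variables, and these are nonnegative. Restricting this average to $U_i$ multiplies it by at most $|V_i|/|U_i|$. Do this for each $i$. ∎

Write $\Delta_yP(f)=P(f+y)-P(f)$, and let $\mathfrak S_k$ be the group of permutations of $[k]=\{1,\dots,k\}$. For any $k$-linear form $B$,
$$\Delta_{y_1}\cdots\Delta_{y_k}B(f,\dots,f)=\sum_{\pi\in \mathfrak S_k}B(y_{\pi(1)},\dots,y_{\pi(k)}).\tag{3}$$
Let $\deg Q\le k<p$. There is a symmetric $k$-linear form $L$ such that $Q(f)-L(f,\dots,f)/k!$ has degree less than $k$. We call $L$ the *form of $Q$*. By (3), $\Delta_{y_1}\cdots\Delta_{y_k}Q=L(y_1,\dots,y_k)$.

**Lemma 3.** $\ \operatorname{bias}L\cdot|S(Q)|\le\max_{\deg R<k}|S(R)|$.

*Proof.* For each $y\in G_n^k$, the polynomial
$$R_y(f)=Q(f)-\frac1{k!}L(f+y_1,\dots,f+y_k)$$
has degree less than $k$ in $f$. For fixed $f$ and uniform $y$, the tuple $(f+y_1,\dots,f+y_k)$ is uniform. Hence
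$$\operatorname{bias}L\cdot\chi(Q(f))=\mathbb E_y\,\chi(R_y(f)).\tag{4}$$
Multiply by $\mu(f)$ and average over $f$. ∎

Identity (4) is a variant of the observation of Bogdanov and Viola [BV] that a biased polynomial can be recovered from its derivatives. Multiplying it by $\overline{\chi(Q(f))}$ instead shows that $\chi(Q)$ has correlation at least $\operatorname{bias}L=\|\chi(Q)\|_{U^k}^{2^k}$ with a phase of lower degree. This recovers [MR, Corollary 3].

## 3. The type II form

Let $L$ be a $k$-linear form on $G_n$. For nonzero $a\in G_n$ and for $1\le m\le n$, define
$$L_a(x_1,\dots,x_k)=L(ax_1,\dots,ax_k)\qquad(x_i\in G_{n-\deg a}),$$
$$L^{(m)}(h_1,\dots,h_k;x_1,\dots,x_k)=\sum_{\pi\in \mathfrak S_k}L(h_{\pi(1)}x_1,\dots,h_{\pi(k)}x_k)\qquad(h_i\in G_m,\ x_i\in G_{n+1-m}).$$
The $k$-linear forms $L_a$ will control type I sums, and the $2k$-linear forms $L^{(m)}$ will control type II sums. In this section we bound $\operatorname{bias}L^{(m)}$ in terms of $\operatorname{bias}L$, assuming throughout that $2\le k<p$.

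**Lemma 4.** *Let $e\ge4$ be an integer with $2ke\le n$. There is $a\in A_{ke}$ with*
$$\operatorname{bias}L_a\le(\operatorname{bias}L)^{1/(2k)^k}.$$

*Proof.* There are at least $q^e/(2e)\ge 2q>2k$ monic irreducibles of degree $e$. Choose distinct ones $g_1,\dots,g_{2k}$.

Let $f\in G_n$. For $2\le j\le 2k$, let $P_jf\in G_{2ke}$ be the polynomial congruent to $f$ modulo $g_j$ and to $0$ modulo every other $g_i$. Put $P_1f=f-\sum_{j\ge2}P_jf$. The maps $P_j:G_n\to G_n$ are linear, they sum to the identity, and $g_i\mid P_jf$ whenever $i\ne j$. Expand
$$L(f_1,\dots,f_k)=\sum_{j_1,\dots,j_k\in[2k]}L(P_{j_1}f_1,\dots,P_{j_k}f_k).$$

In each term, at least $k$ indices $i\in[2k]$ are missing from $j_1,\dots,j_k$. The product $a$ of $k$ of the corresponding $g_i$ divides every argument. So the term is $L_a$ composed with the linear maps $f_i\mapsto (P_{j_i}f_i)/a$. By Lemma 2(a,b),
$$\operatorname{bias}L\ge\Big(\min_{a\in A_{ke}}\operatorname{bias}L_a\Big)^{(2k)^k}.\qquad∎$$

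The next lemma removes the sum over permutations. For a bilinear form $M$, it rests on the identity
$$2M(h_1x_1,h_2h_3x_2)=M^{(d)}(h_1,h_2;x_1,h_3x_2)+M^{(d)}(h_1,h_3;x_1,h_2x_2)-M^{(d)}(h_2,h_3;x_1,h_1x_2).$$
In general we invert the inclusion matrix between $(r-1)$-subsets and $r$-subsets of $[2r-1]$. This inversion is classical (see Gottlieb [G]), and Kirkup [K] uses a similar computation for ideals generated by permanents.

**Lemma 5.** *Let $M$ be a $k$-linear form on $G_N$, let $1\le d\le N$, and put $K=2^{k(k-1)}$. Then*
$$\big(\operatorname{bias}M^{(d)}\big)^{K}\le k^2q^{-d}+q^{k^2d}\operatorname{bias}M.$$

*Proof.* For $1\le r\le k$, define
$$T_r=\sum_{\pi\in \mathfrak S_r}M(h_{\pi(1)}x_1,\dots,h_{\pi(r)}x_r,\ w_{r+1}x_{r+1},\dots,w_kx_k).$$
Here $h_1,\dots,h_r\in G_d$, and each $w_i$ stands for a product of $i$ further variables in $G_d$, with different variables for different $i$. We take $x_i\in G_{N-d}$ for $i\le r$ and $x_i\in G_{N-id}$ for $i>r$. Then $T_r$ is multilinear in the $h_j$, the factors of the $w_i$, and the $x_i$. We claim that
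$$\operatorname{bias}T_{r-1}\ge(\operatorname{bias}T_r)^{4^{r-1}}\qquad(2\le r\le k).\tag{5}$$

In $T_{r-1}$, name the $r$ factors of $w_r$ as $h_r,\dots,h_{2r-1}$. For $I\subseteq[2r-1]$, put $z_I=\prod_{j\in[2r-1]\setminus I}h_j$. For subsets $I,J\subseteq[2r-1]$ with $|I|=r-1$ and $|J|=r$, define multilinear forms on the same spaces as $T_{r-1}$ by
$$F_I=\sum_{(i_1,\dots,i_{r-1})}M(h_{i_1}x_1,\dots,h_{i_{r-1}}x_{r-1},\ z_Ix_r,\ w_{r+1}x_{r+1},\dots,w_kx_k),$$
$$H_J=\sum_{j\in J}F_{J\setminus\{j\}},$$
where the first sum runs over the orderings of $I$. Thus $F_{[r-1]}=T_{r-1}$.

Since $z_{J\setminus\{j\}}=h_jz_J$, the form $H_J$ is $T_r$ with $(h_j)_{j\in J}$ in place of $(h_1,\dots,h_r)$ and $z_Jx_r$ in place of $x_r$. Once the $h_j$ with $j\notin J$ are fixed, $x_r\mapsto z_Jx_r$ is a linear map $G_{N-rd}\to G_{N-d}$. Applying Lemma 2(a) and averaging over these $h_j$ gives
$$\operatorname{bias}H_J\ge\operatorname{bias}T_r.$$

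Now consider $\sum_Jc_{|J\cap[r-1]|}H_J$ for scalars $c_0,\dots,c_{r-1}$. The coefficient of $F_{[r-1]}$ is $rc_{r-1}$. Any other $I$ has $|I\cap[r-1]|=i\le r-2$. Of the $r$ elements outside $I$, exactly $r-1-i$ lie in $[r-1]$, so the coefficient of $F_I$ is
$$(r-1-i)c_{i+1}+(i+1)c_i.$$
Since $r<p$, we may choose $c_{r-1}=1/r$ and then $c_i=-(r-1-i)c_{i+1}/(i+1)$ for $i=r-2,\dots,0$. This gives
$$T_{r-1}=\sum_Jc_{|J\cap[r-1]|}H_J.$$
There are $\binom{2r-1}{r}\le4^{r-1}$ terms, so Lemma 2(b) proves (5).

The form $T_k$ is a restriction of $M^{(d)}$. By Lemma 2(a) and (5),
$$\big(\operatorname{bias}M^{(d)}\big)^K\le\operatorname{bias}T_1,\qquad\text{where }T_1=M(w_1x_1,\dots,w_kx_k)\text{ and }w_1=h_1.$$
To bound $\operatorname{bias}T_1$, condition on the $k(k+1)/2\le k^2$ factors of $w_1,\dots,w_k$. The probability that one of them is zero is at most $k^2q^{-d}$. If none is zero, the average over the $x_i$ is the bias of $M$ restricted to the subspaces $w_iG_{N-id}$. These have total codimension at most $k^2d$, so this bias is at most $q^{k^2d}\operatorname{bias}M$ by Lemma 2(c). ∎

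Lemma 5 is useful when $d$ is small, and Lemma 4 reduces to that case.

**Proposition 6.** *Let $L$ be a $k$-linear form on $G_n$. Suppose $m=ke+d\le(n+1)/2$, with integers $e\ge4$ and $d\ge1$. Then*
$$\big(\operatorname{bias}L^{(m)}\big)^K\le k^2q^{-d}+q^{k^2d}(\operatorname{bias}L)^{1/(2k)^k}.$$

*Proof.* We have $2ke\le n$. Take $a$ from Lemma 4 and let $M=L_a$, a form on $G_{n-m+d}$. For $h_i\in G_d$ and $x_i\in G_{n+1-m}$,
$$M^{(d)}(h_1,\dots,h_k;x_1,\dots,x_k)=L^{(m)}(ah_1,\dots,ah_k;x_1,\dots,x_k).$$
So $\operatorname{bias}L^{(m)}\le\operatorname{bias}M^{(d)}$ by Lemma 2(a). Now apply Lemma 5. ∎

## 4. Vaughan's identity

This step is standard; compare [BL, §5] and [MR, §3]. We include the proof.

**Lemma 7.** *Let $1\le k<p$, and let $Q$ be a polynomial of degree at most $k$ on $G_n$, with form $L$. Let $u\ge0$ be an integer with $2u<n$. Let $\theta$ be the largest of the numbers*
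$$q^{2u+1-n},\qquad\operatorname{bias}L_a\ \ (a\text{ monic},\ \deg a\le2u),\qquad\operatorname{bias}L^{(m)}\ \ \big(u<m\le\tfrac{n+1}2\big).$$
*Then $|S(Q)|\le6n^3\theta^{1/4^k}$.*

*Proof.* **Differencing.** For a function $P:V\to\mathbb F_q$ and a subspace $W\le V$, Cauchy–Schwarz gives
$$|\mathbb E_{z}\chi(P(z))|^2\le\mathbb E_z|\mathbb E_{y\in W}\chi(P(z+y))|^2=\mathbb E_{y\in W}\mathbb E_z\,\chi(\Delta_yP(z)).$$
Apply this $k$ times to $b\mapsto Q(ab)$, using Cauchy–Schwarz on the outer averages. For nonzero $a\in G_n$ we get
$$\big|\mathbb E_{b\in G_{n-\deg a}}\chi(Q(ab))\big|\le(\operatorname{bias}L_a)^{1/2^k}.\tag{6}$$
Similarly, for complex weights $\phi,\psi$, with $L^2$ norms defined by averages,
$$\big|\mathbb E_{a\in G_m}\mathbb E_{b\in G_{n+1-m}}\phi(a)\psi(b)\chi(Q(ab))\big|\le\|\phi\|_2\|\psi\|_2\big(\operatorname{bias}L^{(m)}\big)^{1/4^k}.\tag{7}$$
Indeed, two applications of Cauchy–Schwarz remove the weights and difference $Q(ab)$ once in each variable. Then difference $k-1$ more times in each variable. The $k$ differences in $b$ turn $Q(ab)$ into $L(ax_1,\dots,ax_k)$. By (3), the $k$ differences in $a$ turn this into $L^{(m)}$.

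**The decomposition.** Write $\mu=\mu_\le+\mu_>$, according as the degree is at most $u$ or greater than $u$. Let $*$ be Dirichlet convolution over monic divisors, and put $\alpha=\mu_\le*\mu_\le$ and $\beta=\mu_>*1$. Expanding $(\mu-\mu_\le)*(\mu-\mu_\le)*1$ gives Vaughan's identity on nonzero polynomials:
$$\mu=2\mu_\le-\alpha*1+\beta*\mu_>.$$
Both $|\alpha|$ and $|\beta|$ are at most $\tau=1*1$. Checking prime powers shows that $\tau^2\le1*1*1*1$, so
$$\mathbb E_{a\in A_j}\tau(a)^2\le\binom{j+3}3\le n^3\qquad(j<n).\tag{8}$$

**The three terms.** The term $2\mu_\le$ contributes at most $2q^{u+1-n}\le2\theta$ to $|S(Q)|$.

The term $\alpha*1$ contributes
$$\sum_{j\le2u}\mathbb E_{a\in A_j}\,\alpha(a)\,\mathbb E_{b\in G_{n-j}}1_{b\ne0}\,\chi(Q(ab)).$$
By (6), each inner average has modulus at most $q^{2u-n}+\theta^{1/2^k}\le2\theta^{1/2^k}$. By (8), the total has modulus at most $2n^{5/2}\theta^{1/2^k}$.

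In the term $\beta*\mu_>$, replace $(a,b)$ by $(ca,b/c)$ and average over $c\in\mathbb F_q^\times$, so that $a$ need not be monic. Its contribution is then
$$\frac q{q-1}\sum_{m=1}^n\mathbb E_{a\in G_m}\mathbb E_{b\in G_{n+1-m}}1_{\deg a=m-1}\,\beta(a)\mu_>(b)\chi(Q(ab)).$$
A summand vanishes unless both $m$ and $n+1-m$ exceed $u$. Since $L$ is symmetric, $L^{(m)}(h;x)=L^{(n+1-m)}(x;h)$, so $\operatorname{bias}L^{(m)}\le\theta$ for all such $m$. By (7) and (8), the total has modulus at most $2n^{5/2}\theta^{1/4^k}$.

Since $\theta\le1$, adding the three bounds proves the lemma. ∎

## 5. Proof of Theorem 1

### The induction

Put $\delta_k=2^{-3k^3}$. We prove by induction on $k$ that
$$|S(Q)|\ll_kq^{1-\delta_kn}\qquad(\deg Q\le k<p).\tag{9}$$
The case $k=1$ is (1).

Let $k\ge2$ and put $\eta=2^{-3k^2}\delta_{k-1}$. Since $3k^3-3(k-1)^3\ge5k^2$ and $8k^2(2k)^k\le2^{3k^2}$, we have
$$\eta\ge2^{2k^2}\delta_k,\qquad4k^2(2k)^k\eta\le\delta_{k-1}/2.\tag{10}$$
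We may assume $\delta_kn\ge1$, since otherwise (9) is trivial. Then $\eta n\ge4k$. Let $L$ be the form of $Q$.

If $\operatorname{bias}L\ge q^{-\delta_{k-1}n/2}$, then Lemma 3 and the induction hypothesis give $|S(Q)|\ll_kq^{1-\delta_{k-1}n/2}$, which implies (9).

Otherwise, (10) gives $\operatorname{bias}L\le q^{-4k^2(2k)^k\eta n}$. We apply Lemma 7 with $u=\lfloor3\eta n\rfloor$, and bound the three quantities defining $\theta$.

- Since $2u+1\le7\eta n\le(1-\eta)n$, we have $q^{2u+1-n}\le q^{-\eta n}$.
- For monic $a$ with $\deg a\le2u$, Lemma 2(c) gives $\operatorname{bias}L_a\le q^{6k\eta n}\operatorname{bias}L\le q^{-\eta n}$.
- For $u<m\le(n+1)/2$, choose an integer $d\in[\eta n,2\eta n]$ with $d\equiv m\pmod k$. Then $e=(m-d)/k\ge\eta n/k\ge4$, and Proposition 6 gives
$$\big(\operatorname{bias}L^{(m)}\big)^K\le k^2q^{-\eta n}+q^{2k^2\eta n-4k^2\eta n}\le2k^2q^{-\eta n}.$$

Thus $\theta\le2k^2q^{-\eta n/K}$. As $4^kK=2^{k^2+k}\le2^{2k^2-1}$, Lemma 7 and (10) give
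$$|S(Q)|\ll_kn^3q^{-2\delta_kn}\ll_kq^{-\delta_kn}.$$
This proves (9).

### Uniformity in the field

For a fixed field, (9) is already the required power saving. To make $D_k$ independent of $q$, we must remove the factor $q$. Let $Q$ have degree exactly $k$.

If $n\ge2/\delta_k$, then (9) gives $|S(Q)|\ll_k q^{-\delta_kn/2}\le q^{-\varepsilon_kn}$.

Suppose $n<2/\delta_k$. Then $\varepsilon_kn<2\delta_k\le4^{-k}$, so it suffices to prove $|S(Q)|\ll_kq^{-1/4^k}$. By (2) and the Schwartz–Zippel lemma, a nonzero $s$-linear form $T$ satisfies
$$\operatorname{bias}T\le\Pr[T=0]\le s/q.$$

The form $L$ is nonzero because $\deg Q=k$. Each $L^{(m)}$ is nonzero too. To see this, extend scalars to $\overline{\mathbb F}_q$ and choose $f$ of degree less than $n$ with $L(f,\dots,f)\ne0$. Over $\overline{\mathbb F}_q$ we can factor $f=hx$ with $\deg h\le m-1$ and $\deg x\le n-m$. Then
$$L^{(m)}(h,\dots,h;x,\dots,x)=k!\,L(f,\dots,f)\ne0,$$
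so $L^{(m)}$ has a nonzero coefficient.

For $n\ge2$, Lemma 7 with $u=0$ therefore has $\theta\le2k/q$. It gives $|S(Q)|\ll_kq^{-1/4^k}$, since $n$ is bounded in terms of $k$. For $n=1$ we have $\mu=1$ on $G_1\setminus\{0\}$, so (6) with $a=1$ gives $|S(Q)|\le q^{-1}+(k/q)^{1/2^k}$. This completes the proof of Theorem 1. ∎
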